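# A short proof that the isomorphism class of a separable Banach space has infinite diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Odell proved that the isomorphism class of a separable infinite-dimensional Banach space has infinite Banach–Mazur diameter. We give an elementary proof consisting of two explicit norms and one finite gliding hump argument. The same argument applies to all nonseparable weakly compactly generated spaces, and to all spaces whose density is a strong limit cardinal.

## 1. Introduction

For a Banach space $X$, let
$$D(X)=\sup\{d(X_1,X_2): X_1 \text{ and } X_2 \text{ are isomorphic to } X\},$$
where $d$ is the Banach–Mazur distance. Schäffer [S, p. 99] asked whether $D(X)=\infty$ whenever $X$ is infinite dimensional.

A *$K$-embedding* is a linear map $T$ with $\|y\|\le\|Ty\|\le K\|y\|$ for all $y$. A space $X$ is *$K$-elastic* if every Banach space that embeds isomorphically into $X$ has a $K$-embedding into $X$.

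### Previous results

Johnson and Odell [JO] proved that $D(X)=\infty$ for every separable infinite-dimensional $X$. They showed more: there is no $K$ such that every isomorph of $X$ is $K$-elastic. I know of two proofs in the literature.

1. The original proof first shows that a separable infinite-dimensional elastic space contains $c_0$, using Bourgain's index and a transfinite induction. It then uses a theorem on spreading models to find a weakly null sequence whose spreading model is neither $c_0$ nor $\ell_1$. Finally, it compares a Maurey–Rosenthal renorming [MR] with a Lindenstrauss–Pełczyński renorming [LP].

2. Alspach and Sarı [AS] proved, by a more elaborate ordinal index argument, that such an elastic space contains $C[0,1]$. The theorem then follows from [LP].

For nonseparable spaces, Schäffer's question is recorded as open in [FNY]. The answer is positive for super-reflexive spaces (Gurarii) and, more generally, for spaces that do not contain uniformly complemented, uniformly isomorphic copies of all finite-dimensional spaces; see the introduction of [JO]. Godefroy [G] gave a positive answer for subspaces of $\ell_\infty$ containing an uncountable $\omega$-independent set and, under Martin's Maximum, for all infinite-dimensional subspaces of $\ell_\infty$.

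### What is new

The main contribution is a direct proof of the following form of the Johnson–Odell theorem. Scalars may be real or complex.

**Theorem 1.** *Let $X$ be a separable infinite-dimensional Banach space and let $n\ge1$. There are equivalent norms $|\cdot|_1$ and $|\cdot|_2$ on $X$ such that every $K$-embedding of $(X,|\cdot|_2)$ into $(X,|\cdot|_1)$ has $K\ge n/4$.*

The two renormings are therefore at Banach–Mazur distance at least $n/4$, and $(X,|\cdot|_1)$ is not $K$-elastic for any $K<n/4$. Since $n$ is arbitrary, this gives both $D(X)=\infty$ and the stronger statement about elastic isomorphs.

The whole proof is in Section 2. It uses no ordinal index, transfinite induction, Ramsey theorem, spreading model or weakly null sequence. It neither uses nor reproves the theorems that elastic spaces contain $c_0$ or $C[0,1]$.

Section 3, which is not needed for Theorem 1, applies the same argument to nonseparable spaces. The resulting cases of Schäffer's question appear to be new.

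**Theorem 2.** *Let $X$ be a Banach space of uncountable density $\kappa$. The conclusion of Theorem 1 holds, and hence $D(X)=\infty$, in each of the following cases:*

*(i) $X$ is weakly compactly generated, for example reflexive;*

*(ii) $\kappa$ is a strong limit cardinal, that is, $2^\lambda<\kappa$ for all $\lambda<\kappa$.*

### The idea and its sources

As in [JO], one norm makes short block sequences unconditional, and the other creates short sequences that are very conditional. The first norm is a variant of the one from [LP] used in [JO].

The simplification is in the second norm. Johnson and Odell create conditionality in *every subsequence of a sequence*. This requires a special sequence, and most of their work goes into finding one. We observe that it suffices to create conditionality along *every branch of a tree of finite height*. This can be done in any infinite-dimensional space by a single formula.

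Letting each vector encode the earlier choices is an idea of Maurey and Rosenthal [MR]. Taking differences to obtain approximate block vectors is standard and is also used in [JO]. For trees as a substitute for sequences in other problems, see [OS].

## 2. Proof of Theorem 1

We use two textbook facts; see [AK, Chapter 1]. Write $\mathbb N=\{0,1,2,\dots\}$.

**(A)** Every separable Banach space is isometric to a subspace of $Z=C[0,1]$, and $Z$ has a monotone Schauder basis.

**(B)** Every infinite-dimensional Banach space has a bounded biorthogonal system: unit vectors $x_i$ and functionals $f_i$, for $i\in\mathbb N$, with $f_i(x_j)=\delta_{ij}$ and $M=\sup_i\|f_i\|<\infty$. (Take a normalized basic sequence and extend its coordinate functionals by Hahn–Banach.)

Regard $X$ as a subspace of $Z$, and fix $n$.

### Step 1. The first norm

For a finite set $A\subset\mathbb N$, let $P_A$ be the basis projection of $Z$ onto the coordinates in $A$. Put $P_m=P_{[0,m)}$. Let $\mathcal A$ be the family of unions of at most $n$ disjoint intervals $[a,b)$ with $a,b\in\mathbb N$. Define
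$$|z|_1=\sup_{A\in\mathcal A}\|P_Az\|\qquad(z\in Z).$$
Then $\|z\|\le|z|_1\le2n\|z\|$, so this is an equivalent norm on $Z$, and hence on $X$.

Let $A,B\in\mathcal A$. Each maximal interval of $A\cap B$ starts at the left endpoint of an interval of $A$ or of $B$, so there are at most $2n$ of them. Thus $A\cap B$ is a disjoint union of two members of $\mathcal A$, and $\|P_BP_Az\|=\|P_{A\cap B}z\|\le2|z|_1$. Taking the supremum over $B$ gives
$$|P_Az|_1\le2|z|_1\qquad(A\in\mathcal A,\ z\in Z).\tag{1}$$

### Step 2. The second norm

A *branch* is a sequence
$$p=\big((i_1,j_1),\dots,(i_{2n},j_{2n})\big)$$
of pairs of elements of $\mathbb N$ with $i_k\ne j_k$ for each $k$. Write $p_{<k}$ for the sequence of its first $k-1$ pairs. The set $S$ of all such initial segments, including the empty one, is countable. We may therefore index the system in (B) by $S\times\mathbb N$, writing it as $(x_{s,i},f_{s,i})$.

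For a branch $p$ as above, put
$$d^p_k=x_{p_{<k},\,i_k}-x_{p_{<k},\,j_k}\quad(1\le k\le2n),\qquad F_p=\sum_{k=1}^{2n}(-1)^kf_{p_{<k},\,i_k}.$$
Define
$$|x|_2=\max\Big\{\frac{\|x\|}{2n},\ \sup_{q\text{ a branch}}|F_q(x)|\Big\}\qquad(x\in X).$$
This is an equivalent norm because $\|F_q\|\le2nM$.

We claim that for every branch $p$, the vectors
$$u_p=\sum_{k=1}^{2n}d^p_k,\qquad v_p=\sum_{k\text{ even}}d^p_k$$
satisfy
$$|u_p|_2\le2,\qquad |v_p|_2\ge n.\tag{2}$$

Let $q$ be a branch, and let $r$ be the length of the longest common initial segment of $p$ and $q$. By biorthogonality, only the $k$th term of $F_q$ can be nonzero on $d_k^p$, and only if $q_{<k}=p_{<k}$. Hence
$$F_q(d^p_k)=\begin{cases}(-1)^k&\text{if }k\le r,\\ 0\text{ or }\pm1&\text{if }k=r+1,\\ 0&\text{if }k>r+1.\end{cases}$$
Summing over $k$ gives $|F_q(u_p)|\le\big|\sum_{k=1}^r(-1)^k\big|+1\le2$. Also $\|u_p\|\le4n$, so $|u_p|_2\le2$. Taking $q=p$ gives $F_p(v_p)=n$. This proves (2).

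### Step 3. The gliding hump

Let $T:X\to Z$ be linear with
$$|x|_2\le|Tx|_1\le K|x|_2\qquad(x\in X),$$
and let $\varepsilon>0$. We choose a branch $p$ one pair at a time, together with indices $0=m_0<m_1<\dots<m_{2n}$.

Suppose that $s=p_{<k}$ and $m_{k-1}$ have been chosen. The vectors $P_{m_{k-1}}Tx_{s,i}$, for $i\in\mathbb N$, form a bounded sequence in a finite-dimensional space. So there are $i_k\ne j_k$ such that $d_k^p=x_{s,i_k}-x_{s,j_k}$ satisfies
$$|P_{m_{k-1}}Td^p_k|_1<\varepsilon/2.$$
Next choose $m_k>m_{k-1}$ with $|Td^p_k-P_{m_k}Td^p_k|_1<\varepsilon/2$. Then $z_k=P_{[m_{k-1},m_k)}Td^p_k$ satisfies
$$|Td^p_k-z_k|_1<\varepsilon.$$

After $2n$ steps, put
$$z=\sum_{k=1}^{2n}z_k,\qquad A=\bigcup_{k\text{ even}}[m_{k-1},m_k)\in\mathcal A.$$
Since $P_Az=\sum_{k\text{ even}}z_k$, we have $|Tv_p-P_Az|_1\le n\varepsilon$ and $|Tu_p-z|_1\le2n\varepsilon$. By (1) and (2),
$$n\le|Tv_p|_1\le|P_Az|_1+n\varepsilon\le2|z|_1+n\varepsilon\le2|Tu_p|_1+5n\varepsilon\le4K+5n\varepsilon.$$
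Letting $\varepsilon\to0$ gives $K\ge n/4$. This applies in particular when $T$ takes values in $X$, which proves Theorem 1. ∎

## 3. Proof of Theorem 2

Let $X$ have uncountable density $\kappa$. The following two properties can replace (A) and (B).

**(A′)** $X$ is isometric to a subspace of a Banach space $Z$ that has projections $(P_\alpha)_{\alpha<\kappa}$ of norm at most $1$ with
$$P_0=0,\qquad P_\alpha P_\beta=P_{\min(\alpha,\beta)},\qquad \operatorname{dens}P_\alpha Z<\kappa,\qquad \overline{\bigcup_{\alpha<\kappa}P_\alpha Z}=Z.$$

**(B′)** $X$ has a bounded biorthogonal system of cardinality $\kappa$.

Indeed, (A′) implies that $P_\alpha z\to z$ as $\alpha\to\kappa$. Replace $\mathbb N$ by $\kappa$ throughout Section 2. Put $P_{[\alpha,\beta)}=P_\beta-P_\alpha$ and extend additively to finite disjoint unions of intervals. Then $P_AP_B=P_{A\cap B}$, and Step 1 is unchanged. So is Step 2, since $S\times\kappa$ has cardinality $\kappa$.

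In Step 3, only the reason for the existence of $i_k\neq j_k$ changes. The range of $P_{m_{k-1}}$ is covered by fewer than $\kappa$ open $|\cdot|_1$-balls of radius $\varepsilon/4$. One of them must contain $P_{m_{k-1}}Tx_{s,i}$ for two different indices $i<\kappa$.

It remains to verify (A′) and (B′). We say that $G\subset B_{X^*}$ *norms* a subspace $Y$ if $\|y\|=\sup_{g\in G}|g(y)|$ for all $y\in Y$. By Hahn–Banach, the span of $\lambda$ vectors is normed by a set of cardinality at most $\lambda+\aleph_0$.

### Property (B′) in both cases

First, no set of $\lambda<\kappa$ functionals separates the points of $X$. Suppose that one does, where we may assume that $\lambda$ is infinite.

In case (i), a weakly compact set generating $X$ then embeds homeomorphically into a product of $\lambda$ copies of the scalar field. It therefore has a weakly dense subset of cardinality at most $\lambda$. The span of this subset is norm dense in $X$, contradicting $\lambda<\kappa$. In case (ii), $X$ would have cardinality at most $2^\lambda<\kappa$, which is again impossible.

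Now follow Mazur's construction of a basic sequence. For $\alpha<\kappa$, recursively choose a unit vector $x_\alpha$ annihilated by a set of fewer than $\kappa$ functionals that norms $\operatorname{span}\{x_\beta:\beta<\alpha\}$. Then $\|y\|\le\|y+tx_\alpha\|$ for all $y$ in this span and all scalars $t$.

Thus deleting the last terms of a finite linear combination of the $x_\alpha$ never increases its norm. The coordinate functionals therefore have norm at most $2$, and their Hahn–Banach extensions give (B′).

### Property (A′) in case (i)

By the Amir–Lindenstrauss theorem ([AL]; see also [F, Chapter 13]), a nonseparable weakly compactly generated space has a projectional resolution of the identity. In particular, $X$ has contractive projections $(P_\alpha)_{\omega\le\alpha<\kappa}$ such that $P_\alpha P_\beta=P_{\min(\alpha,\beta)}$, $\operatorname{dens}P_\alpha X\le|\alpha|$, and the union of the ranges is dense. Take $Z=X$, and set $P_\alpha=0$ for finite $\alpha$.

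### Property (A′) in case (ii)

Let $(y_\beta)_{\beta<\kappa}$ be dense in $X$, and put $X_\alpha=\operatorname{span}\{y_\beta:\beta<\alpha\}$. Choose $G_\beta\subset B_{X^*}$ norming $X_{\beta+1}$, with $|G_\beta|\le|\beta|+\aleph_0$. For $\alpha\le\kappa$, let $\Gamma_\alpha$ be the disjoint union of the sets $G_\beta$ with $\beta<\alpha$.

Evaluation embeds $X$ isometrically into $\ell_\infty(\Gamma_\kappa)$, and restriction to $\Gamma_\beta$ is isometric on $X_\beta$. Here $\ell_\infty(\emptyset)=\{0\}$. For each $g\in G_\beta$, Hahn–Banach therefore gives a functional $\varphi_g$ on $\ell_\infty(\Gamma_\beta)$, of norm at most $1$, with
$$\varphi_g(x|_{\Gamma_\beta})=g(x)\qquad(x\in X_\beta).$$
For $\alpha<\kappa$, set
$$Z_\alpha=\{z\in\ell_\infty(\Gamma_\kappa): z(g)=\varphi_g(z|_{\Gamma_\beta})\text{ whenever }\alpha\le\beta<\kappa\text{ and }g\in G_\beta\}.$$
These subspaces increase with $\alpha$, and $X_\alpha\subset Z_\alpha$. Hence $Z=\overline{\bigcup_\alpha Z_\alpha}$ contains $X$.

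The equations defining $Z_\alpha$ determine the coordinates outside $\Gamma_\alpha$ recursively, without increasing the supremum norm. So every element of $\ell_\infty(\Gamma_\alpha)$ has a unique extension in $Z_\alpha$, and this extension has the same norm. In particular, $Z_0=\{0\}$ and
$$\operatorname{dens}Z_\alpha\le2^{|\alpha|+\aleph_0}<\kappa.$$

For $z\in Z$, let $P_\alpha z$ be the element of $Z_\alpha$ that agrees with $z$ on $\Gamma_\alpha$. This defines a contractive linear projection onto $Z_\alpha$. If $\alpha\le\beta$, then $P_\beta P_\alpha=P_\alpha$ because $Z_\alpha\subset Z_\beta$. Also $P_\alpha P_\beta=P_\alpha$, because $P_\beta z$ agrees with $z$ on $\Gamma_\alpha$. This proves (A′) and completes the proof of Theorem 2. ∎
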